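\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\rt}{\mathbf o}
\newcommand{\G}{\mathscr G}
\newcommand{\cL}{\mathcal L}
\newcommand{\de}{\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title[Chemical distances in geometric inhomogeneous random graphs]
{Chemical distances in geometric inhomogeneous random graphs and soft Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
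\maketitle

\begin{quote}
{\small {\bf Abstract:} In a weight-dependent random connection model the points of a Poisson process carry heavy-tailed weights, and two points are joined with a probability that increases with their weights and decays polynomially with their distance. We study the regime in which long edges are abundant but the graph is not ultrasmall. For every supercritical intensity we show that two vertices of the infinite component at Euclidean distance $r$ are at graph distance of order $(\log r)^\Delta$, and we identify $\Delta$. For geometric inhomogeneous random graphs with finite-variance degrees, $\Delta$ is the exponent of long-range percolation. This closes the gap between the known upper and lower bounds. For soft Boolean models with infinite-variance degrees, $\Delta$ is a new exponent which solves a transcendental equation. We also prove laws of large numbers for the distance, for the volume growth of balls, and for the number of edges needed to escape from a Euclidean ball. In the infinite-variance case the distance divided by $(\log r)^\Delta$ converges to a constant for almost all parameters.}
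\end{quote}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
How many edges does a path in a spatial random graph need in order to travel a Euclidean distance $r$? For graphs with long edges and power-law degrees, three answers are expected away from the phase boundaries. If long edges are rare, the number is at least linear in $r$ \cite{Ber04,DHW,Luc}. If strong vertices are easily linked to much stronger ones, the graph is \emph{ultrasmall} and the number is of order $\log\log r$ \cite{DHH,GGM}. In between it should be a power of $\log r$. This paper determines that power.
\smallskip

In classical long-range percolation on $\mathbb Z^d$, two sites at distance $r$ are joined with probability of order $r^{-d\delta}$. For $1<\delta<2$, Biskup \cite{Bis04} showed that distances are $(\log r)^{\Delta_0(\delta)+o(1)}$, where
\[
\Delta_0(\delta)=\frac{\log 2}{\log(2/\delta)} .
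\]
Biskup and Lin \cite{BL} removed the $o(1)$ when all nearest-neighbour edges are present, and proved a law of large numbers for a continuum version. Its normalisation contains a factor which is periodic in $\log\log r$. Biskup and Krieger \cite{BK} showed that this factor need not be constant.
\smallskip

The \emph{geometric inhomogeneous random graph} \cite{BKL}, or scale-free percolation \cite{DHH,DW}, adds vertex weights with tail exponent $1/\gamma$. For $\gamma<\frac12$ and $\delta<2$, a logarithmic lower bound on distances goes back to \cite{DHH}, and the upper bound with exponent $\Delta_0(\delta)$ to \cite{DHW,DW}. The lower bound was improved by Hao and Heydenreich \cite{HH}, and then by Lakis, Lengler, Petrova and Schiller \cite{LLPS}, who obtain the exponent $\Delta_0(\delta\wedge(\frac1\gamma-1))$. The two bounds differ when $\delta>\frac1\gamma-1$. The same threshold appears in the work of Jacob, Kerriou, Linker and M\"orters \cite{JKLM} on subcritical crossing probabilities, which is our starting point. They show that for $\delta>\frac1\gamma-1$ a distant region is more easily reached by two edges meeting at a strong vertex than by a single edge. This raises the question whether such crossings, used on all scales, change the distance exponent.
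\smallskip

We answer this question for a family of models which also contains the soft Boolean model. Strong vertices do not change the exponent if $\gamma\le\frac12$, and they do if $\gamma>\frac12$. In the second case the fastest paths are built by an unbalanced recursion, in contrast to the balanced one of long-range percolation. The imbalance is responsible for the form of the exponent, and for most parameters it removes the periodic factor from the law of large numbers.

\subsection{Background and description of the model}
We work with the weight-dependent random connection model \cite{GHMM} in the parametrisation of \cite{JJL}. Let $d\ge1$. The vertices $\x=(x,u_\x)$ of the graph $\G$ are the points of a Poisson process of intensity $\lambda$ on $\R^d\times(0,1]$. Given the vertices, each pair forms an edge independently with probability
\[
\varphi(\x,\y)=\rho\Big(\frac{|x-y|^d}{\kappa(\x,\y)}\Big),\qquad
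\kappa(\x,\y)=(u_\x\wedge u_\y)^{-\gamma}(u_\x\vee u_\y)^{-\alpha}.
\]
Here $\gamma\in[0,1)$, $\alpha\ge0$, and the profile $\rho\colon[0,\infty)\to[0,1]$ is non-increasing and bounded above and below by positive multiples of $1\wedge t^{-\delta}$, for some $\delta>1$. The choice $\alpha=\gamma$ gives the geometric inhomogeneous random graph of \cite{JKLM}, the choice $\alpha=0$ gives the soft Boolean model, and $\alpha=\gamma=0$ gives continuum long-range percolation. Put
\[
A=\frac1\delta\max\Big\{1,\frac{\gamma}{1-\gamma}\Big\},\qquad B=\frac1\delta .
\]
Apart from its boundaries, the phase diagram has three parts.
\begin{enumerate}
\item If $A>1$ or $\alpha+\gamma>1$, we are in the ultrasmall regime studied in \cite{DHH,GGM}.
\item If $A+B<1$ and $\alpha+\gamma<1$, there is a quantitatively subcritical phase \cite{JJL} and distances grow at least linearly \cite{Luc}.
\item The remaining part is
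\begin{equation}\label{eq:regime}
A<1<A+B\quad\text{and}\quad \alpha+\gamma<1 .
\end{equation}
\end{enumerate}
\emph{We assume \eqref{eq:regime} throughout.} For $\alpha=\gamma$ it says that $\gamma<\frac12$ and $\delta<2$. For $\alpha=0$ it says that $\gamma<\frac\delta{\delta+1}$ and that $\delta<2$ or $\gamma>1-\frac1\delta$. We record that $B\le A$ and
\begin{equation}\label{eq:gammabar}
\bar\gamma:=\gamma\vee\tfrac12=\frac A{A+B},\qquad \delta(1-\bar\gamma)=\frac1{A+B}.
\end{equation}

Let $\lambda_c$ be the critical intensity for the existence of an infinite component. It is finite under \eqref{eq:regime}, also for $d=1$ \cite{GLM}. Under $\P^*$ we add a root $\rt=(0,U)$ with an independent uniform mark, and we put $\theta=\P^*(\rt\leftrightarrow\infty)$. Under $\P^*_x$ we add a second vertex $\x=(x,U')$ in the same way. We write $D$ for the graph distance, $K_n(\y)$ for the set of vertices within graph distance $n$ of $\y$, and $K_n=K_n(\rt)$. Finally, $D_R$ is the least number of edges of a path from $\rt$ to a vertex located in $\{|y|\ge R\}$.
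\medskip

\paragraph{\textbf{Notation}}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on the model and on parameters that have been fixed, and $f\asymp g$ if also $g\lesssim f$. The notation $f\sim g$ means $f/g\to1$. We put $\Lambda(\ell)=\{y\in\R^d\colon|y|^d<e^\ell\}$, and say that a set of vertices lies in a region if their locations do. For a set $K$ of vertices and $\beta\ge0$ let
\[
Z_\beta(K)=\sum_{\y\in K}u_\y^{-\beta}.
\]

\subsection{Main results}
Let $p>1$ be the solution of $A^p+B^p=1$, and define
\[
\Delta=\frac p{p-1},\qquad a=A^{p-1},\qquad b=B^{p-1}.
\]
Then $b\le a<1$ and
\begin{equation}\label{eq:ab}
Aa+Bb=1,\qquad a^\Delta+b^\Delta=1 .
\end{equation}

\begin{theorem}[Distance exponent]\label{thm:exponent}
For every $\lambda>\lambda_c$ there are constants $0<c<C<\infty$ such that
\[
\lim_{|x|\to\infty}\P^*_x\Big(c(\log|x|)^\Delta\le D(\rt,\x)\le C(\log|x|)^\Delta\ \Big|\ \rt\leftrightarrow\infty,\ \x\leftrightarrow\infty\Big)=1 .
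\]
\end{theorem}

\begin{remark}
If $\gamma\le\frac12$, then $A=B$ and $\Delta=\Delta_0(\delta)$. Hence the geometric inhomogeneous random graph has the exponent of long-range percolation for all $\gamma<\frac12$, including the range $\delta>\frac1\gamma-1$ left open in \cite{HH,LLPS}. If $\gamma>\frac12$, then $\Delta$ solves
\[
\Big(\frac\gamma{\delta(1-\gamma)}\Big)^{\frac\Delta{\Delta-1}}+\Big(\frac1\delta\Big)^{\frac\Delta{\Delta-1}}=1 .
\]
It tends to one at the boundary of the ultrasmall regime $A>1$, and to infinity at the boundary of the linear regime. We are not aware of an earlier appearance of this exponent.
\end{remark}

The finer results are expressed through one deterministic function, which gives the number of steps needed to reach $e^\ell$ vertices.

\begin{theorem}[Volume growth]\label{thm:volume}
For every $\lambda>\lambda_c$ there is a convex increasing function $f\colon[0,\infty)\to[0,\infty)$ with
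\[
f(\ell)\asymp\ell^\Delta,\qquad f(a\ell)=a^\Delta f(\ell),\qquad f(b\ell)=b^\Delta f(\ell),
\]
such that $f(\log|K_n|)/n\to1$ in probability under $\P^*(\,\cdot\mid\rt\leftrightarrow\infty)$. In particular, if $\log A/\log B$ is irrational, then $f(\ell)$ is a constant multiple of $\ell^\Delta$.
\end{theorem}

\begin{theorem}[Sharp asymptotics for distances and escapes]\label{thm:sharp}
Let $\lambda>\lambda_c$ and $\alpha\le\gamma$. As $|x|\to\infty$ and $R\to\infty$,
\[
\frac{D(\rt,\x)}{2f\big(\frac{d}{A+B}\log|x|\big)}\longrightarrow1
\qquad\text{and}\qquad
\frac{D_R}{f\big(\frac{d(1-B)}{A}\log R\big)}\longrightarrow1
\]
in probability, conditionally on $\{\rt\leftrightarrow\infty,\x\leftrightarrow\infty\}$ and on $\{\rt\leftrightarrow\infty\}$, respectively.
\end{theorem}

\begin{remark}
The condition $\alpha\le\gamma$ holds in the three named models, and is automatic if $\gamma\ge\frac12$. For example, in the soft Boolean model with $\delta=2$ and $\gamma=\frac35$, the ratio $D(\rt,\x)/(\log|x|)^\Delta$ converges to a positive constant, with $\Delta\approx2.97$. In the language of \cite{JKLM}, the second limit says that the probability of escaping from the ball of radius $R$ with at most $k$ edges passes from $0$ to $\theta$ at a sharp threshold in $k$.
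\end{remark}

\begin{remark}
If $\log A/\log B$ is rational, in particular if $\gamma\le\frac12$, we do not decide whether $f(\ell)/\ell^\Delta$ is constant. By analogy with \cite{BK} it need not be. We also do not treat the boundary of \eqref{eq:regime}, which contains the age-dependent model $\alpha=1-\gamma$.
\end{remark}

\begin{remark}
The exponent arises as follows when $\gamma>\frac12$. A set of $e^{\ell_1}$ vertices is adjacent to a vertex of weight $w=u^{-\gamma}\approx e^{A\ell_1}$, as in \cite{GGM}. This vertex is in turn adjacent to any set of $e^{\ell_2}$ vertices in a surrounding region of volume $we^{B\ell_2}$. It is therefore close to every vertex of that region whose own ball has grown to size $e^{\ell_2}$. This suggests
\[
f(A\ell_1+B\ell_2)\le f(\ell_1)+f(\ell_2).
\]
By H\"older's inequality, $\ell^\Delta$ satisfies this relation, with equality for $(\ell_1,\ell_2)=(a\ell,b\ell)$. The main difficulty is to show that no other strategy is faster. First moments do not suffice, since for $\gamma>\frac12$ already $|K_2|$ has infinite mean.
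\end{remark}

\textbf{Outline.} Section~\ref{sec:prelim} collects elementary estimates. In Section~\ref{sec:upper} we bound the growth of balls from above. We split paths at their longest edge, as Trapman \cite{Tra} and Biskup \cite{Bis11} did for long-range percolation, but run the induction on the tails of two weighted volumes. Section~\ref{sec:key} proves the recursion for $f$, solves it by renewal theory, and shows that no ball can be ahead of the resulting growth rate. Subadditivity for spatially restricted distances was first used for this purpose in \cite{BL}. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminary considerations}\label{sec:prelim}

\subsection{Standard tools}
Put $\partial K_n=K_n\setminus K_{n-1}$, with $K_{-1}=\emptyset$. Given the vertices, the sequence $K_0,\dots,K_n$ is found by examining the pairs with an endpoint in $K_{n-1}$. Conditionally on this sequence, all other pairs are independent and keep their original law. If we condition only on $K_0,\dots,K_n$, then the vertices outside $K_n$ form a Poisson process of intensity at most $\lambda$. We call these two facts the \emph{Markov property}. They also hold in the subgraph induced by a deterministic region.

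We use Mecke's formula \cite{LP} and the ergodicity of $\G$ under translations. We also use Chernoff's bound: a sum of independent $[0,1]$-valued variables with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. Two further known facts are needed in Lemma~\ref{lem:start} only.
\begin{itemize}
\item A stationary marked random connection model with finite mean degree and strictly positive connection function has at most one infinite component \cite{CL}.
\item If Bernoulli site percolation on a locally finite graph has an infinite component, then so does Bernoulli bond percolation with the same parameter \cite{Ham}.
\end{itemize}

\subsection{Long edges}
Call $\beta\in[0,1)$ \emph{admissible} if, with $v_\y=u_\y^{-\beta}$,
\[
\kappa(\y,\z)^\delta\le(v_\y\vee v_\z)^{A\delta}(v_\y\wedge v_\z).
\]
We have $\kappa(\y,\z)\le(u_\y\wedge u_\z)^{-\bar\gamma}(u_\y\vee u_\z)^{-(\alpha+\gamma-\bar\gamma)}$ and $\alpha+\gamma<1$. So by \eqref{eq:gammabar} the exponent $\beta_0=1/(A+B)$ is admissible, and for this choice we even have
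\begin{equation}\label{eq:kernel}
\kappa(\y,\z)^\delta\le(v_\y\vee v_\z)^{A\delta}(v_\y\wedge v_\z)^\sigma
\end{equation}
for all $\sigma<1$ close enough to one. If $\alpha\le\gamma$, then $\gamma/A$ is admissible too. Indeed, it equals $\beta_0$ for $\gamma\ge\frac12$, and it equals $\gamma\delta<1$ for $\gamma<\frac12$.

\begin{lemma}\label{lem:long}
Let $\beta$ be admissible and $n\ge1$.
\begin{enumerate}
\item[(i)] For $z\ge1$ we have $\P^*(D_R\le n,\ Z_\beta(K_n)\le z)\lesssim n\,z^{A\delta}(n/R)^{d(\delta-1)}$.
\item[(ii)] Let $(z_k)$ be non-decreasing. The $\P^*_x$-probability that $D(\rt,\x)\le n$, and that $Z_\beta(K_k(\rt))$ and $Z_\beta(K_k(\x))$ are at most $z_k$ for all $k\le D(\rt,\x)$, is
\[
\lesssim\Big(\frac n{|x|}\Big)^{d\delta}\sum_{k\le j,\ k+j<n}z_{k+1}^{A\delta}\,z_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On this event there is, for some $k<n$, an edge of length at least $R/n$ from a vertex $\y\in\partial K_k$ to a vertex $\z\notin K_k$, with $v_\y,v_\z\le z$. For such a pair $\kappa^\delta\le z^{A\delta-1}v_\y v_\z$. Condition on $K_0,\dots,K_k$ with $Z_\beta(K_k)\le z$. As $\int_0^1u^{-\beta}\de u<\infty$, the expected number of such edges is $\lesssim z^{A\delta}(n/R)^{d(\delta-1)}$. Now sum over $k$.

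(ii) A geodesic has an edge of length at least $|x|/n$. This edge joins $\partial K_k(\rt)$ to $\partial K_j(\x)$, where $k+j+1=D(\rt,\x)$. By symmetry suppose that $k\le j$. Both endpoints lie in $K_{k+1}(\rt)$, so they satisfy $v\le z_{k+1}$. The balls $K_k(\rt)$ and $K_j(\x)$ are disjoint, and exploring them does not examine any pair between $\partial K_k(\rt)$ and $\partial K_j(\x)$. The conditional expectation of the number of such edges is therefore $\lesssim(n/|x|)^{d\delta}z_{k+1}^{A\delta-1}z_kz_j$.
\end{proof}

For $k\le D(\rt,\x)$, adding $\x$ to the graph enlarges $K_k(\rt)$ by at most the vertex $\x$, and likewise with the roles exchanged. Bounds on $Z_\beta(K_k)$ obtained under $\P^*$ can therefore be used in~(ii).

\subsection{Joining large sets}

\begin{lemma}\label{lem:join}
For every $\varsigma>1/(A+B)$ there is $c>0$ such that the following holds for large $V$. Fix two disjoint sets of at least $V^\varsigma$ vertices in a cube of volume $V$. If $\gamma>\frac12$, fix also a vertex $\z$ in the cube with $u_\z\le V^{c-1}$. Draw edges independently with probabilities at least $V^{-c}\varphi$. Then, with probability at least $1-\exp(-V^c)$, the sets are joined by an edge if $\gamma\le\frac12$, and each of them contains or is adjacent to $\z$ if $\gamma>\frac12$.
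\end{lemma}

\begin{proof}
In the first case the expected number of edges between the sets is $\gtrsim V^{2\varsigma-\delta-c}$. In the second case the expected number of edges from $\z$ to either set is $\gtrsim V^{\varsigma-\delta(1-\gamma)-c(1+\delta)}$. By \eqref{eq:gammabar}, the relevant exponent exceeds $2c$ if $c$ is small.
\end{proof}

\section{Upper bounds for the growth of balls}\label{sec:upper}

\subsection{Statement of the bounds}
The results of this section hold for every $\lambda>0$. Fix $\sigma<1$ such that \eqref{eq:kernel} holds and
\begin{equation}\label{eq:sigma}
\sigma>A+(1-\sigma)B .
\end{equation}
In this section $v_\y=u_\y^{-\beta_0}$, and we abbreviate
\[
Z(K)=\sum_{\y\in K}v_\y,\qquad Y(K)=\sum_{\y\in K}v_\y^\sigma .
\]
For a uniform mark, $v$ has law $(A+B)v^{-A-B}\,\de v/v$ on $[1,\infty)$. Put $\eta=A+B-1$, $\phi=1/\Delta$ and $J=(d+8)/B$. For a large constant $\Theta$ and real $m\ge0$ let
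\[
H_m=e^{\Theta m^\phi}(1+m)^{-J/\eta},\qquad V_m=H_m(1+m)^{-J}.
\]
If $\Theta$ is large, both functions increase from $1$ to infinity, and $H_m^\sigma\le V_m$.

A strong root is given a head start, partly in time and partly in size. Let $\x$ be a deterministic vertex added to the graph, and let $i\ge0$ and $s_0\ge1$ be real numbers with $v_\x\le s_0H_i$. Define $S_n$ as the least $s\ge s_0$ such that
\[
Z(K_k(\x))\le2sH_{i+k}\quad\text{and}\quad Y(K_k(\x))\le2s^\sigma V_{i+k}\qquad\text{for all }k\le n .
\]
Note that $S_0=s_0$.

\begin{proposition}\label{prop:tail}
If $\Theta$ is large enough, then for all such $\x,i,s_0$, all $n\ge1$ and all $s\ge s_0$,
\begin{equation}\label{eq:step}
\P(S_{n-1}\le s<S_n)\le\frac1{2n^2}\Big(\frac{s_0}s\Big)^B .
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:apriori}
For $s\ge1$ we have $\P^*\big(Z(K_n)>s\,e^{\Theta n^\phi}\text{ for some }n\big)\lesssim s^{-B}$. Moreover, for every $C$ there is $M$ such that $\P^*(K_n\subset\Lambda(M\ell))\to1$ as $\ell\to\infty$, uniformly in $n\le C\ell^\Delta$.
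\end{corollary}

\begin{proof}
Take $i=0$ and $s_0=v_\rt$, sum \eqref{eq:step} over $n$, and use $\E[v_\rt^B]<\infty$. The second claim follows from the first and Lemma~\ref{lem:long}(i).
\end{proof}

\subsection{A deterministic inequality}
In the rest of this section the implicit constants do not depend on $\Theta$.

\begin{lemma}\label{lem:arith}
Let $m\ge1$, let $l,j\in[0,m]$, and put $l'=m-l+j$. Then
\[
H_l^AH_{l'}^B\big((1+l)^{-JB}+(1+l')^{-JB}\big)\lesssim m^{-JB}\,H_j^{A+B}\,\frac{V_m}{V_j}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:holder}
Al^\phi+B(m-l+j)^\phi\le m^\phi+\eta j^\phi .
\end{equation}
The number $(m-l+j)^\phi$ is the $\ell^\Delta$-norm of the vector $((m-l)^\phi,j^\phi)$, so it is a convex function of $j^\phi$. It therefore suffices to consider $j=0$ and $j=m$. For $j=0$ the claim is H\"older's inequality, since $A^p+B^p=1$. For $j=m$ it follows from $(A-B)l^\phi\le(A-B)m^\phi$ and $l^\phi+(2m-l)^\phi\le2m^\phi$.

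If $l=0$, the inequality is strict at both endpoints, and hence for all $j$. It is also strict if $l'=0$, because then $l=m$, $j=0$ and $A<1$. By homogeneity and compactness there is $c>0$ such that the two sides of \eqref{eq:holder} differ by at least $cm^\phi$ whenever $l\wedge l'\le cm$.

The right-hand side in the lemma is equal to
\[
m^{-JB}(1+m)^{-J(A+B)/\eta}\exp\big(\Theta(m^\phi+\eta j^\phi)\big).
\]
If $l\wedge l'>cm$, the polynomial factors on the two sides are of the same order, and \eqref{eq:holder} applies. Otherwise the gain $e^{-cm^\phi}$ absorbs them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}
We use induction on $n$, simultaneously for all $\x,i,s_0,s$. Summing \eqref{eq:step} shows that $\P(S_k>s)\le(s_0/s)^B$ for $k<n$. Integrating this tail gives, for $k<n$, $s\ge s_0$ and $y\ge1$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\E\big[S_k^{\sigma B}\big]\lesssim s_0^{\sigma B},\qquad
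\E\big[S_k^A;\,S_k\le s\big]\lesssim s_0^Bs^{A-B}\log(es),\\
\E\big[(S_k\wedge y^{1-\sigma}S_k^\sigma)^B\big]\lesssim s_0^B\big(1+\log_+(y/s_0)\big).
\end{gathered}
\end{equation}
We may assume that $\x$ is located at the origin, and we write $K_k$ for $K_k(\x)$. Put $m=i+n$. Every $v\ge1$ can be written uniquely as
\[
v=tH_j,\qquad\text{with either }t=1,\ j\le m,\quad\text{or }t>1,\ j=m .
\]
Let $\nu(v)\,\de v/v$ be the expected number of vertices $\z\in K_n\setminus\{\x\}$ with $v_\z\in\de v$, counted on the event $\{S_{n-1}\le s\}$.
\smallskip

\emph{Step 1: Splitting at the longest edge.} A geodesic from $\x$ to $\z\in K_n$ has an edge of length at least $|z|/n$. It leads from some $\y\in\partial K_k$, $k<n$, to a vertex $\y'$ which is joined to $\z$ by at most $n-1-k$ edges outside $K_k$. Put $l=i+k+1$ and $l'=m-l+j$, where $v_\z=tH_j$. We distinguish three types of edges:
\[
\text{(a) } v_{\y'}\le v_\y,\qquad\text{(b) } v_\y<v_{\y'}\le2sH_l,\qquad\text{(c) } v_{\y'}>v_\y\vee2sH_l .
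\]
On $\{S_{n-1}\le s\}$, type (c) forces $k=n-1$, $\y'=\z$ and $t>s$.

Fix $k$ and a type, and condition on $K_0,\dots,K_k$. By the Markov property and Mecke's formula, we get an upper bound if we replace the ball around $\z$ in the remaining graph by the ball $K'=K_{n-1-k}(\z)$ in an independent copy of $\G$. Let $\Gamma$ be the sum of $\kappa(\y,\y')^\delta$ over the pairs in $K_k\times K'$ of the given type. The conditional probability of a suitable edge is $\lesssim1\wedge\Gamma(n/|z|)^{d\delta}$. The law of $\Gamma$ does not depend on the location $z$, and
\[
\int_{\R^d}1\wedge\Gamma(n/|z|)^{d\delta}\,\de z\asymp n^d\,\Gamma^B .
\]
Hence the contribution of this $k$ and this type to $\nu(v)$ is
\begin{equation}\label{eq:contrib}
\lesssim m^dv^{-A-B}\,\E[\Gamma^B;\,S_k\le s].
\end{equation}

\emph{Step 2: The three types.} The induction hypothesis applies to $K'$, with $(j,t)$ in place of $(i,s_0)$. So $Z(K')\le2S'H_{l'}$ and $Y(K')\le2(S')^\sigma V_{l'}$, where $S'$ is independent of $K_k$ and satisfies \eqref{eq:moments} with $t$ in place of $s_0$. Recall that $A\delta=A/B\ge1$, and write $v_*=2sH_l$. By \eqref{eq:kernel},
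\begin{align*}
\Gamma_{\rm a}^B&\le Z(K_k)^A\,Y(K')^B,\\
\Gamma_{\rm b}^B&\le Y(K_k)^B\,v_*^{A-B}\big(Z(K')\wedge v_*^{1-\sigma}Y(K')\big)^B,\\
\Gamma_{\rm c}^B&\le Y(K_{n-1})^B\,v^A .
\end{align*}
By \eqref{eq:moments} and $\log H_l\le\Theta m$, the expectations in \eqref{eq:contrib} are bounded by constant multiples of
\begin{align*}
\text{(a)}&\quad s_0^Bs^{A-B}\log(es)\,H_{l-1}^A\;t^{\sigma B}V_{l'}^B,\\
\text{(b)}&\quad s_0^BV_{l-1}^B\,(sH_l)^{A-B}\;t^BH_{l'}^B\big(\Theta m+\log_+(s/t)\big),\\
\text{(c)}&\quad s_0^BV_{m-1}^B\,v^A .
\end{align*}
Since $1\le l\le m$, we have $l^\phi-(l-1)^\phi\ge\phi m^{\phi-1}$. Therefore
\[
\Big(\frac{H_{l-1}}{H_l}\Big)^A+\Big(\frac{V_{l-1}}{V_l}\Big)^B\lesssim\exp\big(-B\Theta\phi m^{\phi-1}\big)\lesssim\Big(\frac m\Theta\Big)^3 .
\]
We use this to replace $l-1$ by $l$, apply Lemma~\ref{lem:arith} to (a) and (b), and sum over the at most $m$ values of $k$. As $JB=d+8$, we obtain
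\begin{equation}\label{eq:nu}
\nu(v)\lesssim\frac{s_0^B}{\Theta^2m^3}\Big(s^{A-B}t^{-A}E(t)\,\frac{V_m}{V_j}+t^{-B}\mathbf 1_{\{t>s\}}\Big),
\end{equation}
where $E(t)=1+\log_+(s/t)+t^{-(1-\sigma)B}\log s$.
\smallskip

\emph{Step 3: Markov's inequality.} The root contributes at most $sH_m$ to $Z(K_n)$ and at most $s^\sigma V_m$ to $Y(K_n)$. So on $\{S_{n-1}\le s<S_n\}$ we have $\sum_{\z\in K_n\setminus\{\x\}}\psi(v_\z)\ge1$, where
\[
\psi(v)=1\wedge\Big(\frac v{sH_m}+\frac{v^\sigma}{s^\sigma V_m}\Big)\le2\Big(1\wedge\frac ts\Big)^\sigma\frac{V_j}{V_m}.
\]
The last inequality uses $H_j/H_m\le V_j/V_m$ and $H_j^\sigma\le V_j$. We integrate $\psi$ against \eqref{eq:nu}. The range $v\le H_m$, where $t=1$, has $\de v/v$-measure at most $\Theta m$, and $s^{A-B-\sigma}\log(es)\lesssim s^{-B}$. For the range $v>H_m$, condition \eqref{eq:sigma} gives
\[
s^{A-B}\int_1^\infty t^{-A}E(t)\Big(1\wedge\frac ts\Big)^\sigma\frac{\de t}t+\int_s^\infty t^{-B}\frac{\de t}t\lesssim s^{-B}.
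\]
Altogether $\P(S_{n-1}\le s<S_n)\lesssim\Theta^{-1}m^{-2}(s_0/s)^B$. The implicit constant does not depend on $\Theta,n,\x,i,s_0$ or $s$, and $m\ge n$. Choosing $\Theta$ large completes the induction.\qed

\section{Amplification: The key argument}\label{sec:key}

From now on $\lambda>\lambda_c$. By \eqref{eq:ab} we have $(A+B)a\ge1$. Fix $\xi$ with
\begin{equation}\label{eq:xi}
(A+B)a<\xi<A+B,
\end{equation}
and put $N_\ell=\exp(\ell+\sqrt\ell)$. Since $A\sqrt a+B\sqrt b>1$, for every $C$ and all large $\ell$ we have
\begin{equation}\label{eq:N}
\ell^{-C}N_{a\ell}^AN_{b\ell}^B\ge N_\ell .
\end{equation}
Let $T(\ell)\in\mathbb N\cup\{\infty\}$ be the least $n$ such that, in the subgraph induced by $\Lambda(\xi\ell)$, at least $N_\ell$ vertices are within distance $n$ of the root.

\subsection{The easy bound}
The first lemma is a version of Berger's renormalisation argument \cite{Ber02}. Related results on large local components are proved in \cite{Bis04,JKM}.

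\begin{lemma}\label{lem:start}
There is $M_0$ such that, almost surely on $\{\rt\leftrightarrow\infty\}$, we have $T(\ell)\le\ell^{M_0}$ for all large $\ell$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $(1-\eps)\lambda>\lambda_c$ and $1+\eps<\xi$, and fix $\varsigma$ with $(1+\eps)/\xi<\varsigma<1$. We can realise inside $\G$ graphs $\G_0,\G_1,\dots$ which are independent given the vertices, with edge probabilities $(1-\eps)\varphi$ for $\G_0$ and $\eps2^{-n}\varphi$ for $\G_n$, $n\ge1$. By the two facts quoted in Section~\ref{sec:prelim}, $\G_0$ has a unique infinite component. Its vertices have some intensity $\lambda_0>0$.

Take an independent stationary sequence of nested partitions of $\R^d$ into cubes. The cubes of level $n\ge0$ have side length $2^{\lfloor(1+\eps)^{n+n_0}\rfloor}$, with $n_0$ large, and we call their volume $Q_n$. Let $r_0$ be a further constant and $r_{n+1}=2r_n+2$. Call a vertex \emph{$n$-good} if it is $(n-1)$-good (for $n\ge1$) and is joined to at least $Q_n^\varsigma$ vertices of its level-$n$ cube by paths in $\G_0\cup\dots\cup\G_n$ which have at most $r_n$ edges and stay within Euclidean distance $r_0$ of that cube.

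The vertices of the infinite component of $\G_0$ whose level-$0$ cube contains fewer than $Q_0^\varsigma$ such vertices have intensity at most $Q_0^{\varsigma-1}$. Hence the $0$-good vertices have intensity at least $\lambda_0/2$ if first $n_0$ and then $r_0$ is chosen large.

Similarly, the $n$-good vertices whose cube of level $n+1$ contains fewer than $Q_{n+1}^\varsigma$ of them have intensity at most $Q_{n+1}^{\varsigma-1}$. In every other cube of level $n+1$ select $\lceil Q_{n+1}^\varsigma\rceil$ of the $n$-good vertices. We apply Lemma~\ref{lem:join} to the edges of $\G_{n+1}$, which is possible because $\varsigma/(1+\eps)>1/(A+B)$. The strong vertex required there exists except with probability $\exp(-\lambda Q_{n+1}^c)$. It follows that a given $n$-good vertex of the cube is within $2r_n+2$ steps of all selected vertices, and so is $(n+1)$-good, except with probability $\lesssim Q_{n+1}\exp(-Q_{n+1}^c)$.

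For large $n_0$ the total loss of intensity is less than $\lambda_0/4$. So vertices that are good at all levels have positive intensity. Given a large $\ell$, let $n$ be minimal with $Q_n^\varsigma\ge N_\ell$. Then $\log Q_n\le(1+\eps+o(1))\ell/\varsigma$, and $r_n$ is bounded by a power of $\ell$. Thus, for a suitable $M_0$, a vertex that is good at all levels has the following property: for all large $\ell$ it is joined to $N_\ell$ vertices by paths with at most $\frac12\ell^{M_0}$ edges and diameter at most $\frac12e^{\xi\ell/d}$. By ergodicity, $\G$ almost surely has a vertex with this property. By uniqueness, the root is connected to it on $\{\rt\leftrightarrow\infty\}$.
\end{proof}

We measure growth by a low quantile of $T$. Let
\[
q_0(\ell)=\min\big\{n\colon\P^*(T(\ell)\le n)\ge1/\ell\big\},\qquad q(\ell)=\max_{\ell_*\le k\le\ell}q_0(k).
\]
Here $\ell_*$ is so large that $q_0(k)\le k^{M_0}$ for all $k\ge\ell_*$. By Corollary~\ref{cor:apriori},
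\begin{equation}\label{eq:qlower}
q(\ell)\gtrsim\ell^\Delta\qquad\text{for large }\ell .
\end{equation}

\subsection{The geometric argument}
For a deterministic Borel region $\Lambda\ni0$, let $K_n^\Lambda$ be the ball of radius $n$ around the root in the subgraph induced by $\Lambda$. The next proposition makes the heuristic of the introduction precise. It assumes nothing about the shape of the starting ball.

\begin{proposition}\label{prop:amplify}
For every $M\ge1$ there is $C$ such that, for all large $\ell$, all regions $\Lambda$, and all $k\ge\ell/M$ and $N$ with $N_k\le N\le e^{M\ell}$, the following holds with probability at least $1-e^{-\ell}$. Let $K\subset\Lambda(M\ell)$ be a single vertex or a ball $K_n^\Lambda$ with $n\le\ell^M$.
\begin{enumerate}
\item[(i)] If $\gamma>\frac12$ and $|K|\ge N$, then some vertex with $u^{-\gamma}\ge\ell^{-C}N^A$ belongs to $K$ or is joined to $K$ by an edge of length at most $\frac12N^{(A+B)/d}$.
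\item[(ii)] If $|K|\ge N$ or $Z_{\gamma\delta}(K)\ge N^{A\delta}$, then at least $\ell^{-C}N^AN_k^B$ vertices can be reached from $K$ by paths with at most $q(k)+2$ edges and diameter at most $N^{(A+B)/d}$.
\end{enumerate}
\end{proposition}

Both parts rest on the following lemma. Tile $\R^d$ by cubes of volume $Q$, and let $U\ge\ell^3Q$. Let $\mathcal F$ be generated by the vertices, the edges inside the cubes, and $K_0^\Lambda,\dots,K_n^\Lambda$.

\begin{lemma}\label{lem:hit}
Suppose that every cube within distance $U^{1/d}$ of $K_n^\Lambda$ is assigned a list of $r$ sets of its vertices, called targets, and that $\pi$ is a probability vector on $\partial K_n^\Lambda$. Assume that these choices are $\mathcal F$-measurable, and that
\begin{equation}\label{eq:target}
\sum_{\z\in F}\rho\big(U/\kappa(\y,\z)\big)\gtrsim\pi_\y\qquad\text{for all targets $F$ and all }\y\in\partial K_n^\Lambda .
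\end{equation}
Then for large $\ell$, with conditional probability at least $1-e^{-\ell^2}$, the number of targets that meet $K_n^\Lambda$ or are joined to it by an edge of length at most $U^{1/d}$ is $\gtrsim rU/Q$.
\end{lemma}

\begin{proof}
Say that $\y$ \emph{sees} a cube if the cube does not contain $y$ and lies entirely within distance $U^{1/d}$ of $y$. Every $\y$ sees $\gtrsim U/Q$ cubes. For a cube $W$, let $\pi(W)\le1$ be the total $\pi$-mass of the vertices that see $W$. Then $\sum_W\pi(W)\gtrsim U/Q$.

The pairs formed by a vertex of $\partial K_n^\Lambda$ and a vertex outside $K_n^\Lambda$ in a different cube have not been examined. By \eqref{eq:target}, a target in $W$ which is disjoint from $K_n^\Lambda$ is joined to a vertex that sees $W$ with conditional probability $\gtrsim\pi(W)$. The fractions of successful targets in different cubes depend on disjoint sets of pairs. Chernoff's bound completes the proof.
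\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Each of the estimates below fails with probability $\lesssim e^{-\ell^2}$. So we can take a union bound over the radii $n\le\ell^M$. By Mecke's formula we can also take a union bound over all single vertices in $\Lambda(3M\ell)$, regarding each of them as a root with $n=0$.
\smallskip

\emph{Step 1: Finding a strong vertex.} Let $\gamma>\frac12$ and $|K|\ge N$. Take $Q=\ell^{-C_1}N^{A+B}$ and $U=\ell^3Q$. Except with the stated probability, every cube meeting $\Lambda(4M\ell)$ contains a vertex with mark at most $\ell^3/Q$. This vertex is the only target of its cube. One of the spheres of $K$ has at least $N/(2\ell^M)$ vertices. We apply Lemma~\ref{lem:hit} to the ball bounded by this sphere, with $\pi$ uniform. By \eqref{eq:gammabar},
\[
\big((Q/\ell^3)^\gamma/U\big)^\delta\ge\ell^{\delta(C_1(1-\gamma)-6)}N^{-1},
\]
so \eqref{eq:target} holds if $C_1$ is large. As $\gamma(A+B)=A$, this proves (i).
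\smallskip

\emph{Step 2: Spreading.} We now prove the conclusion of (ii), with one edge fewer and half the diameter, under the assumptions
\begin{equation}\label{eq:strong}
K\subset\Lambda(3M\ell),\qquad Z_{\gamma\delta}(K)\ge\ell^{-C_2}N^{A\delta},
\end{equation}
where $C_2$ is any fixed constant. This suffices. Indeed, if $\gamma\le\frac12$, then $A\delta=1$ and $|K|\ge N$ implies \eqref{eq:strong}. If $\gamma>\frac12$, the single vertex found in Step~1 satisfies \eqref{eq:strong}.

Call a vertex $\z$ \emph{fast} if $T(k)\le q(k)$ holds with $\z$ as the root and $z+\Lambda(\xi k)$ as the region. Let $F_\z$ be the corresponding set of at least $N_k$ vertices. Consider a cube of side $4e^{\xi k/d}$ and the fast vertices in the concentric cube of half the side. Their number is determined by the graph inside the larger cube, and its mean is at least $\mu/k$, where $\mu=\lambda2^de^{\xi k}$. It is bounded by a Poisson variable of mean $\mu$, so truncating it at $2\mu$ changes its mean by $o(1)$.

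We group $\lceil\ell^{4/d}\rceil^d$ such cubes into one cube of volume $Q\asymp\ell^4e^{\xi k}$. Note that $k\le M\ell$. By Chernoff's bound, except with the stated probability, each of these large cubes meeting $\Lambda(4M\ell)$ contains $r\asymp Q/\ell$ fast vertices whose regions lie inside it. Their sets $F_\z$ are the targets.

Take $U=\ell^{-C_3}N^AN_k^B$. Then $U\ge\ell^3Q$ for large $\ell$, because $N\ge N_k$ and $\xi<A+B$. One sphere of $K$ carries at least a fraction $1/(2\ell^M)$ of $Z_{\gamma\delta}(K)$. On this sphere let $\pi_\y$ be proportional to $u_\y^{-\gamma\delta}$. As $\kappa(\y,\cdot)\ge u_\y^{-\gamma}$, the sum in \eqref{eq:target} is
\[
\gtrsim1\wedge N_ku_\y^{-\gamma\delta}U^{-\delta}=1\wedge\ell^{C_3\delta}u_\y^{-\gamma\delta}N^{-A\delta}\ge\pi_\y
\]
if $C_3$ is large. By Lemma~\ref{lem:hit}, the number of fast vertices $\z$ for which $F_\z$ meets $K$ or is joined to it by an edge of length at most $U^{1/d}$ is $\gtrsim U/\ell$. Each such $\z$ is reached in at most $q(k)+1$ steps, by a path of diameter $\lesssim U^{1/d}=o(N^{(A+B)/d})$.
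\end{proof}

\subsection{The renewal argument}
Apply Proposition~\ref{prop:amplify} with $\Lambda=\Lambda(\xi a\ell)$, $N=N_{a\ell}$ and $k=b\ell$. By \eqref{eq:xi} the new paths stay in $\Lambda(\xi\ell)$. Using \eqref{eq:N} we get, for large $\ell$,
\begin{equation}\label{eq:rec}
\P^*\big(T(a\ell)\le\ell^{M_0},\ T(\ell)>T(a\ell)+q(b\ell)+2\big)\le e^{-\ell}.
\end{equation}
For large $L$ define the non-decreasing function
\[
h_L(\ell)=L^{M_0}+2+\sum_{i\ge0\colon a^i\ell\ge L}\big(q(ba^i\ell)+2\big).
\]
Iterating \eqref{eq:rec} and using Lemma~\ref{lem:start} yields
\begin{equation}\label{eq:TL}
\lim_{L\to\infty}\ \sup_{\ell\ge L}\ \P^*\big(\rt\leftrightarrow\infty,\ T(\ell)>h_L(\ell)-2\big)=0 .
\end{equation}
Fix $L\ge\max\{\ell_*/b,\,2/\theta\}$ such that this supremum is at most $\theta/2$, and write $h=h_L$. Then $q_0\le h-2$ on $[\ell_*,\infty)$, and so $q\le h-2$ by monotonicity. For $\ell\ge L$ it follows that
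\begin{equation}\label{eq:h}
h(\ell)=h(a\ell)+q(b\ell)+2\le h(a\ell)+h(b\ell).
\end{equation}

\begin{proposition}\label{prop:f}
There is a convex increasing function $f$, with $f(\ell)\asymp\ell^\Delta$ and the scaling relations of Theorem~\ref{thm:volume}, such that $h(\ell)\sim q(\ell)\sim f(\ell)$. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:Tupper}
\lim_{\ell\to\infty}\P^*\big(\rt\leftrightarrow\infty,\ T(\ell)>(1+\eps)f(\ell)\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Convergence.} Let $G(t)=e^{-\Delta t}h(e^t)$ for $t\ge\log(bL)$, and $G(t)=0$ otherwise. Let $\mu$ be the probability measure with mass $a^\Delta$ at $\log(1/a)$ and mass $b^\Delta$ at $\log(1/b)$. By \eqref{eq:h}, the function $g=G-\mu*G$ is non-positive on $[\log L,\infty)$. By induction, $G$ is therefore bounded. By telescoping, $\int_{-\infty}^tg$ is bounded as well, so $g$ is integrable. Moreover $G=g*\mathcal U$, where $\mathcal U$ is the renewal measure of $\mu$. We use the renewal theorems in \cite[Chapter XI]{Fel}.

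If $\mu$ is not arithmetic, Blackwell's theorem and dominated convergence show that $\eps^{-1}\int_t^{t+\eps}G$ converges as $t\to\infty$, to a limit that does not depend on $\eps$. Since $h$ is monotone, $G$ converges. If $\mu$ is arithmetic with span $\omega$, the same telescoping shows that $\sum_n|g(t+n\omega)|<\infty$ for every $t$. The discrete renewal theorem then shows that $G(t+n\omega)$ converges as $n\to\infty$.

Let $\mathbb S$ be the closed multiplicative group generated by $a$ and $b$. In both cases the limit
\[
f(\ell)=\lim_{s\to\infty,\ s\in\mathbb S}s^{-\Delta}h(s\ell)
\]
exists for all $\ell>0$. We put $f(0)=0$. The function $f$ is non-decreasing and satisfies $f(s\ell)=s^\Delta f(\ell)$ for $s\in\mathbb S$. In particular
\begin{equation}\label{eq:feq}
f(\ell)=f(a\ell)+f(b\ell).
\end{equation}
By \eqref{eq:qlower} we have $f(\ell)\asymp\ell^\Delta$. The identity in \eqref{eq:h} shows that $s^{-\Delta}q(s\ell)$ also converges to $f(\ell)$ along $\mathbb S$.
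\smallskip

\emph{Step 2: Continuity.} Let $x\ge y>0$, with $y/x$ so close to $b/a$ that $(A+B)x<\xi(Ax+By)$. Take $z$ with $(A+B)x/\xi<z<Ax+By$. For large $s$ we have $T(sx)\le h(sx)-2$ with probability at least $\theta/2$. Proposition~\ref{prop:amplify}, with $N=N_{sx}$ and $k=sy$, then gives $q_0(sz)\le h(sx)+h(sy)$. As $h$ is monotone and unbounded, the same holds for $q(sz)$ when $s$ is large. Hence
\begin{equation}\label{eq:sub}
f(z)\le f(x)+f(y)\qquad\text{for all }z<Ax+By .
\end{equation}
Take $x=a\ell+2\eps$ and $y=b\ell-\eps$, and let $\eps\downarrow0$. This gives $f(\ell+)\le f(a\ell+)+f(b\ell-)$. By \eqref{eq:feq} we also have $f(\ell+)=f(a\ell+)+f(b\ell+)$. So $f$ is continuous at $b\ell$, and hence everywhere. Monotone functions that converge to a continuous limit converge locally uniformly, and therefore $h\sim q\sim f$. Since $h_{L'}\le(L')^{M_0}+h$ for $L'\ge L$, claim \eqref{eq:Tupper} follows from \eqref{eq:TL}.
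\smallskip

\emph{Step 3: Convexity.} By continuity, \eqref{eq:sub} holds for $z=Ax+By$. It holds for all $y/x$ in a neighbourhood of $b/a$; if $a=b$, this uses the symmetry in $x$ and $y$. Applying it three times gives, for small $|\eps|/\ell$,
\[
f(\ell)\le f(a\ell+B\eps)+f(b\ell-A\eps)\le f(a^2\ell)+f(ab\ell+\eps)+f(ab\ell-\eps)+f(b^2\ell).
\]
By \eqref{eq:feq} the left-hand side equals $f(a^2\ell)+2f(ab\ell)+f(b^2\ell)$. Thus $f$ is locally midpoint convex and continuous, hence convex. As $f(0)=0$ and $f>0$ elsewhere, it is strictly increasing.
\end{proof}

Let $\cL=f^{-1}$, which is concave. Convexity and $f(\ell)\asymp\ell^\Delta$ give
\[
1+\eps\le\frac{f((1+\eps)\ell)}{f(\ell)}\le1+C\eps\qquad\text{for }0<\eps\le1 .
\]
So small relative errors can be moved between the argument and the value of $f$ or $\cL$. We do this without further mention.

\subsection{The bootstrap argument}
The function $f$ was defined through spatially restricted balls. We now show that unrestricted balls grow no faster. The reason is that any advantage could be carried to a larger scale, on which the restriction is invisible.

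\begin{proposition}\label{prop:rigid}
Let $\eps>0$. With $\P^*$-probability tending to one as $n\to\infty$,
\[
\log|K_n|\le(1+\eps)\cL(n)\qquad\text{and}\qquad\log Z_{\gamma/A}(K_n)\le(1+\eps)\cL(n).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Size and strength.} Let $n\le(1-\eps)f(\ell)$. We show that the event
\[
\mathcal E=\big\{|K_n|\ge N_\ell\ \text{ or }\ Z_{\gamma\delta}(K_n)\ge N_\ell^{A\delta}\big\}
\]
has probability tending to zero as $\ell\to\infty$. By Corollary~\ref{cor:apriori} we may assume that $K_n\subset\Lambda(M\ell)$ for some fixed $M$. Fix an integer $I\ge1$ with $(A+B)a^{1-I}>M$. Put $\ell_i=a^{-i}\ell$ and $r=N_{\ell_{I-1}}^{(A+B)/d}$. Let $\Lambda_i$ be the centred Euclidean ball of radius $(i+1)r$, so that $K_n=K_n^{\Lambda_0}$.

For $i=1,\dots,I$ apply Proposition~\ref{prop:amplify}(ii), with a larger constant $M$, to the region $\Lambda_{i-1}$ with $N=N_{\ell_{i-1}}$ and $k=b\ell_i$. The new paths stay in $\Lambda_i$. By \eqref{eq:N} and \eqref{eq:h}, on $\mathcal E$ and outside an event of probability at most $Ie^{-\ell}$, the ball in $\Lambda_I$ of radius
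\[
n'=n+\sum_{i=1}^I\big(q(b\ell_i)+2\big)=n+h(\ell_I)-h(\ell)
\]
has at least $N_{\ell_I}$ vertices. As $I$ is fixed, Proposition~\ref{prop:f} gives $n'<q(\ell_I)$ for large $\ell$.

Choose $\ell'\le\ell_I$ with $q_0(\ell')=q(\ell_I)$. Then $q(\ell')=q(\ell_I)$, which forces $\ell'\sim\ell_I$. So $\Lambda_I\subset\Lambda(\xi\ell')$ by \eqref{eq:xi}, and we conclude that $T(\ell')<q_0(\ell')$. By the definition of $q_0$ this has probability less than $1/\ell'$.

This proves the bound on $|K_n|$. It also shows that, with high probability,
\begin{equation}\label{eq:sbound}
\log Z_{\gamma\delta}(K_n)\le(1+\eps)A\delta\,\cL(n).
\end{equation}
If $\gamma\le\frac12$, this is the second claim.
\smallskip

\emph{Step 2: Counting strong vertices.} Let $\gamma>\frac12$, and put $v=u^{-\gamma/A}=u^{-1/(A+B)}$ and $\ell=\cL(n)$. Let $\nu\in(0,\ell]$ be a fixed multiple of $\ell$, and let $X_\nu$ be the number of vertices of $K_n$ with $v\ge e^\nu$. We claim that
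\begin{equation}\label{eq:count}
\log X_\nu\le\ell-\nu+o(\ell),
\end{equation}
where $o(\ell)$ is understood in probability.

Vertices with $v\ge e^\nu$ have intensity $\lambda e^{-(A+B)\nu}$. So with high probability no Euclidean ball of radius $e^{(A+B)\nu/d}$ contains more than $\ell^2$ of those that lie in $\Lambda(M\ell)$. Let $k\in(0,\nu)$ be another fixed multiple of $\ell$, and apply Proposition~\ref{prop:amplify}(ii) to single vertices, with $N=e^\nu$. Each vertex counted by $X_\nu$ reaches at least $\ell^{-C}e^{A\nu+Bk}$ vertices in $q(k)+2$ steps, and no vertex is obtained more than $\ell^2$ times. Step~1, applied to the ball of radius $n+q(k)+2$, gives
\[
\log X_\nu+A\nu+Bk\le\cL\big(f(\ell)+f(k)\big)+o(\ell).
\]
By continuity this also holds for $k=\nu$. We distinguish two cases.

\noindent$\bullet$ If $\nu\ge b\ell/a$, take $k=b\ell/a$. By \eqref{eq:feq} and \eqref{eq:ab} we have $\cL(f(\ell)+f(k))=\ell/a=A\ell+Bk$. Hence $\log X_\nu\le A(\ell-\nu)+o(\ell)$, which implies \eqref{eq:count}.

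\noindent$\bullet$ If $\nu<b\ell/a$, take $k=\nu$. As $\cL$ is concave, the function $y\mapsto\cL(f(y)+f(\nu))-y$ is non-increasing. Its value at $y=\ell$ is therefore at most its value at $y=a\nu/b$, which is $(1-a)\nu/b$. By \eqref{eq:ab},
\[
1-a=Bb-(1-A)a\le(A+B-1)b .
\]
So $\cL(f(\ell)+f(\nu))\le\ell+(A+B-1)\nu$, and \eqref{eq:count} follows.
\smallskip

Finally, by \eqref{eq:sbound} all vertices of $K_n$ have $v\le e^{(1+\eps)\ell}$ with high probability, and $X_0=|K_n|$ is bounded in Step~1. If $1/\eps$ is an integer, we obtain
\[
Z_{\gamma/A}(K_n)\le\sum_{i=0}^{1/\eps}e^{(i+1)\eps\ell}X_{i\eps\ell}\le e^{(1+\eps+o(1))\ell}.
\]
Since $\eps$ is arbitrary, this completes the proof.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:volume}}
The function $f$ is provided by Proposition~\ref{prop:f}. The lower bound on $|K_n|$ follows from \eqref{eq:Tupper}, and the upper bound from Proposition~\ref{prop:rigid}. If $\log A/\log B$ is irrational, then so is $\log a/\log b$. In this case $\mathbb S=(0,\infty)$ and $f(\ell)=f(1)\ell^\Delta$.\qed

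\subsection{Proof of Theorem~\ref{thm:exponent}}
Put $\ell=d\log|x|$. The probability that $\x$ is adjacent to the component of $\rt$ while this component is finite tends to zero as $|x|\to\infty$. The same is true with the roles exchanged. Up to an error $o(1)$ we can therefore decide the events $\{\rt\leftrightarrow\infty\}$ and $\{\x\leftrightarrow\infty\}$ without the other added vertex. Approximating them by local events shows that the conditioning event has probability tending to $\theta^2>0$.

For the lower bound let $n\le c\ell^\Delta$. By Corollary~\ref{cor:apriori}, with high probability we may take $z_k=\exp(2\Theta c^{\phi}\ell)$ for all $k\le n$ in Lemma~\ref{lem:long}(ii), with $\beta=\beta_0$. If $c$ is small, the resulting bound tends to zero.

For the upper bound put $k=(1+\eps)\ell/(A+B)$, with $\eps$ so small that $\xi k<\ell$. The regions $\Lambda(\xi k)$ and $x+\Lambda(\xi k)$ are disjoint for large $|x|$, and they lie in a cube of volume $V\asymp e^\ell$. By \eqref{eq:Tupper}, with high conditional probability each of $\rt$ and $\x$ reaches $e^k$ vertices in at most $(1+\eps)f(k)$ steps inside its own region. This does not examine any edge leaving the regions. With high probability the rest of the cube contains a vertex as required in Lemma~\ref{lem:join}. That lemma now gives
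\begin{equation}\label{eq:Dupper}
D(\rt,\x)\le2(1+\eps)f\Big(\frac{(1+\eps)\ell}{A+B}\Big)+2
\end{equation}
with conditional probability tending to one. Since $f(\ell)\asymp\ell^\Delta$, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
As $\alpha\le\gamma$, the exponent $\beta=\gamma/A$ is admissible.
\smallskip

\emph{Distances.} The upper bound is \eqref{eq:Dupper}. For the lower bound let $\ell=d\log|x|$ and
\[
n=\Big\lfloor2f\Big(\frac{(1-\eps)\ell}{A+B}\Big)\Big\rfloor-1,\qquad z_k=\exp\Big(\cL(k)+\frac{\eps\ell}4\Big).
\]
Apply Proposition~\ref{prop:rigid} at finitely many radii proportional to $n$, and use monotonicity in between. This shows that the bounds required in Lemma~\ref{lem:long}(ii) hold with high probability, simultaneously for all $k\le n$. Let $k\le j$ and $k+j<n$. Since $A\ge B$ and $\cL$ is concave and increasing,
\[
A\cL(k+1)+B\cL(j)\le\frac{A+B}2\big(\cL(k+1)+\cL(j+1)\big)\le(A+B)\cL\Big(\frac{n+1}2\Big)\le(1-\eps)\ell .
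\]
As $A+B<2$, we get $z_{k+1}^{A\delta}z_j\le e^{\delta(1-\eps/2)\ell}$. The bound in Lemma~\ref{lem:long}(ii) is thus $\lesssim n^{d\delta+2}e^{-\delta\eps\ell/2}$, which tends to zero.
\smallskip

\emph{Escapes.} Let $\ell=d\log R$ and $k_0=(1-B)\ell/A$, so that $A\delta k_0=(\delta-1)\ell$. For the lower bound take $n=\lfloor f((1-\eps)k_0)\rfloor$ and $z=e^{(1-\eps/2)k_0}$. Proposition~\ref{prop:rigid} and Lemma~\ref{lem:long}(i) give $\P^*(D_R\le n)\to0$.

For the upper bound note that $(A+B)(1-B)<A$, because $A+B>1$. Hence $k=(1+\eps)k_0$ satisfies $(A+B)k<\ell$ if $\eps$ is small. We use \eqref{eq:Tupper}, followed by Proposition~\ref{prop:amplify}(i) if $\gamma>\frac12$. They show that, with high probability on $\{\rt\leftrightarrow\infty\}$, the ball $K$ of radius $\lfloor(1+\eps)f(k)\rfloor+1$ in the subgraph induced by $\{|y|<R\}$ satisfies
\[
Z_{\gamma\delta}(K)\ge\ell^{-C}e^{A\delta k}.
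\]
Given this subgraph, the number of neighbours of $K$ in $\{R\le|y|\le2R\}$ is Poisson distributed with mean
\[
\gtrsim R^d\big(1\wedge Z_{\gamma\delta}(K)R^{-d\delta}\big)\ge R^d\wedge\ell^{-C}e^{\eps(\delta-1)\ell}.
\]
This tends to infinity, so $D_R\le(1+\eps)f(k)+2$ with conditional probability tending to one. Letting $\eps\downarrow0$ completes the proof.\qed

\end{document}
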